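\documentclass[oneside, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Coisom}{\mathrm{Coisom}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\EpiReg}{\mathrm{EpiReg}}
\newcommand{\Dil}{\mathrm{Dil}}
\tikzcdset{ind/.style={phantom, "\perp"{font=\scriptsize}}}

\begin{document}

\title[Relations by pasting]{Relations by pasting\\[2ex]\scriptsize
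A short proof that dilatory dagger categories are equivalent to\\
epi-regular independence categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E08, 18M40, 18B10}

\begin{abstract}
Di Meglio, Heunen, Lemay, Perrone and Stein proved that epi-regular
independence categories and dilatory dagger categories form strictly
2-equivalent 2-categories. We give a short, self-contained proof. Relations
are represented by arbitrary spans and composed along arbitrary independent
squares, so that associativity is an instance of the pasting axiom. The action
on functors and transformations, the counit, and their coherence then all come
from one fact: restriction to coisometries is an isomorphism on hom-categories.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A category of relations can often be recovered from its function-like
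morphisms. The classical result of this kind matches regular categories with
unitary tabular allegories~\cite[2.154]{FS90}. It does not account for Hilbert
space contractions or measure-preserving Markov kernels, although these too are
represented by spans. The legs of those spans are \emph{coisometries}, and
coisometries rarely have pullbacks. Building on Di Meglio's
\emph{dilators}~\cite{DiM23} and Simpson's \emph{independent
pullbacks}~\cite{Sim18,Sim24}, Di Meglio, Heunen, Lemay, Perrone and Stein found
a correspondence that does account for them. Their main
theorem~\cite[Thm.~4.12]{DHLPS25} is a strict 2-adjoint 2-equivalence
\[
\begin{tikzcd}[column sep=large]
\EpiReg \ar[r, "\Rel", shift left=2]
        \ar[r, phantom, "\dashv"{font=\scriptsize, rotate=-90}]
& \Dil \ar[l, "\Coisom", shift left=2]
\end{tikzcd}
\]
between epi-regular independence categories and dilatory dagger categories.

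Their proof, the only one that we know of, is modelled on the theory of regular
categories. It composes jointly monic spans by taking an independent pullback
and then a factorisation, so each calculation must track how these two
constructions interact. It also builds both 2-functors, the unit and the counit
by hand. The goal of this article is to prove the same theorem without that
work. There are three changes.
\begin{itemize}
\item \emph{Any span may represent a relation, and any independent square may be
used to compose two of them.} Independent squares, unlike independent pullbacks,
paste by definition. Associativity therefore amounts to reading one diagram of
three squares in two ways (Proposition~\ref{p:rel}). Factorisations are handled
once, in Lemma~\ref{l:relations}, and do not enter any later calculation.

\item \emph{The coisometries of $\Rel(\C)$ are identified by calculating in
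$\Rel(\C)$.} The original argument passes through descent, a recognition
criterion for independent pullbacks, and a characterisation of
monomorphisms~\cite[Lems.~3.28, 3.29 and~3.31]{DHLPS25}. All three are replaced
by the fact that an isometry is monic (Proposition~\ref{p:unit}).

\item \emph{Only one of the two 2-functors is built by hand.} The 2-functor
$\Coisom$ is an isomorphism on hom-categories (Proposition~\ref{p:local}). This
produces $\Rel$ on 1-cells and 2-cells, as well as the counit. The direct
verifications in \cite[Prop.~4.5 and Lem.~4.11]{DHLPS25}, and those concerning
functors in \cite[Props.~4.1 and~4.3]{DHLPS25}, become unnecessary.
\end{itemize}
The outcome, Theorem~\ref{t:main}, has the same hypotheses, 2-functors, unit and
counit as the original.

The ingredients have precedents. Composing spans along any square that completes
a cospan is the method of the calculus of fractions~\cite[Ch.~I]{GZ67}; Manuell
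and Sousa~\cite{MS25} give a lax version with a distinguished class of squares.
Closest to our construction is the work of Hosseini, Shir Ali Nasab, Tholen and
Yeganeh~\cite[Sec.~2]{HSTY21}, who exhibit relations as a quotient of the
category of spans. The extension of functors to spans by a Beck--Chevalley
condition appears in \cite[App.~A]{Her00} and \cite[Secs.~2--3]{HST19}. These
last three works start from the span category of a category with suitable
pullbacks, which is not available here.

The direction from dagger categories to independence categories was already
elementary in~\cite{DHLPS25}, and we keep its arguments. Specifically,
Lemmas~\ref{l:commute}, \ref{l:dilator} and~\ref{l:precompose} and
Proposition~\ref{p:coisom} are due to those authors, as is the use of a kernel
pair in Proposition~\ref{p:unit}. We prove all of them, so nothing below depends
on a cited result. Sections~\ref{s:dagger} and~\ref{s:independence} introduce the
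two sides of the equivalence, with the definitions of~\cite{DHLPS25}, and
Section~\ref{s:equivalence} proves it.

\section{Dagger categories and dilators}
\label{s:dagger}

This section fixes notation for spans and establishes the two facts about
dilators that we need. Throughout, categories are small relative to some
universe.

\subsection{Spans}
\label{s:spans}

Let $s = (f,g)$ be a span from $A$ to $B$, with legs $f \colon X \to A$ and
$g \colon X \to B$. For $e \colon Y \to X$, write $se = (fe, ge)$. Spans of the
form $se$ are said to \emph{factor through} $s$, and to be \emph{isomorphic} to
$s$ when $e$ is invertible. The span $s$ is \emph{jointly monic} if $se = se'$
implies $e = e'$.

A member $s$ of a collection of spans is \emph{terminal} if each member equals
$se$ for exactly one $e$. Suppose that the collection is also closed under
precomposition $t \mapsto te$. Then it consists precisely of the spans that
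factor through $s$, and the uniqueness of $e$ says that $s$ is jointly monic.

\subsection{Dilators}

A \emph{dagger category} $\D$ has an operation sending $r \colon A \to B$ to
$r^\dagger \colon B \to A$ that preserves identities, reverses composition, and
is its own inverse. Functors that commute with this operation are \emph{dagger
functors}. A morphism $f$ is a \emph{coisometry} if $ff^\dagger = 1$, and an
\emph{isometry} if $f^\dagger f = 1$. Let $\Coisom(\D)$ be the wide subcategory
of coisometries. For a span $s = (f,g)$ in $\Coisom(\D)$, put
$|s| = gf^\dagger$. For every coisometry $e$ into its apex,
\begin{equation}\label{e:value}
    |se| = g e e^\dagger f^\dagger = |s|.
\end{equation}

\begin{definition}
The \emph{dilations} of a morphism $r$ of $\D$ are the spans $s$ in
$\Coisom(\D)$ with $|s| = r$. A dilation that is terminal among these, in
$\Coisom(\D)$, is a \emph{dilator} of $r$. We call $\D$ \emph{dilatory} when all
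of its morphisms have dilators, and call a dagger functor \emph{dilatory} when
it sends dilators to dilators.
\end{definition}

Let $\Dil$ be the 2-category of dilatory dagger categories, dilatory dagger
functors, and natural transformations with coisometric components.

\begin{lemma}\label{l:commute}
Let $f,g,u,v$ be coisometries in a dilatory dagger category. If
$gf^\dagger = v^\dagger u$, then $uf = vg$.
\end{lemma}

\begin{proof}
Let $(p,q)$ be a dilator of the identity on the codomain of $u$. The dilation
$(1,1)$ factors through it, so $pe = 1 = qe$ for some coisometry $e$, and thus
$p = e^\dagger = q$. As $vg(uf)^\dagger = vv^\dagger uu^\dagger = 1$, the span
$(uf,vg)$ also factors through $(p,q)$. Hence its legs are equal.
\end{proof}

\begin{lemma}\label{l:dilator}
If $\D$ is dilatory, then the jointly monic spans $m$ in $\Coisom(\D)$ are
exactly those that are dilators of $|m|$.
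\end{lemma}

\begin{proof}
Dilators are jointly monic by \eqref{e:value} and Section~\ref{s:spans}.
Conversely, let $m$ be jointly monic, and write $m = pe$ where $p$ is a dilator
of $|m|$. Take a dilation $(x,y)$ of $e^\dagger e$. Lemma~\ref{l:commute} gives
$ex = ey$, so $mx = my$, and so $x = y$. Hence $e^\dagger e = xx^\dagger = 1$.
Thus $e$ is invertible in $\Coisom(\D)$, and $m$ is a dilator too.
\end{proof}

\section{Independence categories and epi-regularity}
\label{s:independence}

Section~\ref{s:squares} is about independent squares.
Section~\ref{s:epi-regular} adds the epi-regularity axioms, verifies them for
coisometries, and attaches a relation to every span.

\subsection{Independent squares}
\label{s:squares}

Given a class of squares in a category, called \emph{independent}, we write
$(f,g) \perp (u,v)$ to say that it contains the square
\[
\begin{tikzcd}[sep=large]
\cdot \ar[r, "g"] \ar[d, "f"'] \ar[dr, ind] & \cdot \ar[d, "v"] \\
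\cdot \ar[r, "u"'] & \cdot
\end{tikzcd}
\]

\begin{definition}
A category with such a class is an \emph{independence category} if
\begin{enumerate}[(I1)]
\item $(f,g) \perp (u,v)$ implies $uf = vg$;
\item $(f,1) \perp (1,f)$ for all $f$;
\item $(f,a) \perp (u,g)$ and $(g,b) \perp (v,h)$ imply $(f,ba) \perp (vu,h)$;
\item $(f,g) \perp (u,v)$ implies $(g,f) \perp (v,u)$; and,
\item $(f,f) \perp (1,1)$ for all $f$.
\end{enumerate}
An \emph{independent pullback} of a cospan $(u,v)$ is a terminal span $s$ with
$s \perp (u,v)$. An \emph{independence functor} is a functor that sends
independent squares to independent squares. A natural transformation
$\alpha \colon F \Rightarrow F'$ is \emph{independent} if
$(\alpha_X, Ff) \perp (F'f, \alpha_Y)$ for all $f \colon X \to Y$.
\end{definition}

Axiom (I3) pastes independent squares horizontally. By (I4), they also paste
vertically, and $(1,f) \perp (f,1)$ for all $f$. In particular, independent
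transformations include the identities and are closed under vertical
composition. They are evidently closed under whiskering by independence
functors.

\begin{lemma}\label{l:precompose}
Let $p$ be an independent pullback of $(u,v)$. Then $p$ is jointly monic, and
$s \perp (u,v)$ if and only if $s$ factors through $p$.
\end{lemma}

\begin{proof}
By Section~\ref{s:spans}, it is enough to show that $(f,g) \perp (u,v)$ implies
$(fe,ge) \perp (u,v)$. Pasting $(e,e) \perp (1,1)$ with $(1,f) \perp (f,1)$
gives $(e,fe) \perp (f,1)$, so $(fe,e) \perp (1,f)$ by (I4). Paste this with
$(f,g) \perp (u,v)$.
\end{proof}

For any dagger category $\D$, define independence in $\Coisom(\D)$ by
\begin{equation}\label{e:ind}
    (f,g) \perp (u,v)
    \quad\iff\quad
    uf = vg \ \text{ and } \ gf^\dagger = v^\dagger u.
\end{equation}
Axioms (I1) and (I2) are immediate, (I4) follows by taking daggers, and (I5)
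says that $ff^\dagger = 1$. For (I3), commutative squares paste, and
$baf^\dagger = bg^\dagger u = h^\dagger vu$. Since dagger functors preserve the
equations in \eqref{e:ind}, they restrict to independence functors.

\subsection{Epi-regularity and relations}
\label{s:epi-regular}

A morphism $e$ is \emph{strong epic} if, whenever $se$ factors through a jointly
monic span $m$, so does $s$.

\begin{definition}
An independence category is called \emph{epi-regular} when
\begin{enumerate}[(E1)]
\item all cospans have independent pullbacks;
\item each span equals $me$ for some jointly monic $m$ and strong epic $e$; and,
\item all morphisms are strong epic.
\end{enumerate}
The \emph{epi-regular functors} between such categories are the independence
functors that preserve both independent pullbacks and jointly monic spans.
\end{definition}

Let $\EpiReg$ be the 2-category of epi-regular independence categories,
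epi-regular functors, and independent natural transformations.

\begin{proposition}\label{p:coisom}
If $\D$ is dilatory, then $\Coisom(\D)$ is epi-regular. The independent
pullbacks of a cospan $(u,v)$ are the dilators of $v^\dagger u$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:commute}, $s \perp (u,v)$ if and only if $|s| = v^\dagger u$.
This gives the second claim, and (E1). If $se$ factors through a jointly monic
span $m$, then $|s| = |m|$ by \eqref{e:value}, so $s$ factors through $m$ by
Lemma~\ref{l:dilator}. This is (E3). Finally, each span $s$ factors through a
dilator of $|s|$, which is jointly monic, and (E2) follows.
\end{proof}

A \emph{relation} is an isomorphism class of jointly monic spans. The next lemma
is our only use of (E2) and (E3) as hypotheses.

\begin{lemma}\label{l:relations}
In an epi-regular independence category, the jointly monic spans through which a
given span $s$ factors form a single relation, denoted $[s]$. Moreover,
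\begin{enumerate}[(i)]
\item if $m$ is jointly monic, then $[s] = [m]$ exactly when $s$ factors
through $m$;
\item $[se] = [s]$ for all $e$; and,
\item a function $\phi$ of spans that satisfies $\phi(se) = \phi(s)$ for all $s$
and $e$ depends only on $[s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (E2), $s = me$ with $m$ jointly monic, and then $s$ factors through every
span isomorphic to $m$. Suppose that also $s = m'e'$ with $m'$ jointly monic. By
(E3), $m = m'd$ and $m' = md'$ for some $d$ and $d'$. Joint monicity gives
$d'd = 1$ and $dd' = 1$, so $m'$ is isomorphic to $m$. This proves the first
claim and (i). For (ii), $se$ factors through every span that $s$ factors
through. For (iii), $\phi(s) = \phi(m)$ for every $m \in [s]$.
\end{proof}

We abbreviate $[(f,g)]$ to $[f,g]$.

\begin{example}
Sets and surjections form an epi-regular independence category
\cite[Ex.~3.4]{DHLPS25}. Here $[f,g]$ corresponds to the subset
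$\{(fx,gx) \mid x \in X\}$ of $A \times B$, and $(p,q) \perp (g,h)$ says that
$(p,q)$ maps its apex \emph{onto} the set of pairs $(x,y)$ with $gx = hy$. Listing
some of those pairs several times does not affect the composite of two
relations. Proposition~\ref{p:rel} is the abstract form of this observation.
\end{example}

\section{The equivalence}
\label{s:equivalence}

We show in Section~\ref{s:local} that $\Coisom$ is an isomorphism on
hom-categories, and in Section~\ref{s:rel} that every object of $\EpiReg$ is
isomorphic to one in its image. Section~\ref{s:two} deduces the theorem.

\subsection{Extension from coisometries}
\label{s:local}

\begin{proposition}\label{p:local}
Let $\D$ and $\D'$ be dilatory dagger categories.
\begin{enumerate}[(i)]
\item Each independence functor $F \colon \Coisom(\D) \to \Coisom(\D')$ extends
to a unique dagger functor $G \colon \D \to \D'$.
\item The extension $G$ is dilatory if and only if $F$ is epi-regular.
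\item Let $G$ and $G'$ extend $F$ and $F'$. A family of coisometries
$\beta_X \colon GX \to G'X$ is a natural transformation $G \Rightarrow G'$ if
and only if it is an independent natural transformation $F \Rightarrow F'$.
\end{enumerate}
Hence restriction defines a 2-functor $\Coisom \colon \Dil \to \EpiReg$ that is
an isomorphism on each hom-category.
\end{proposition}

\begin{proof}
For (i), we are forced to put $Gr = |Fs|$, where $s$ is a dilation of $r$. Every
such $s$ is $pe$ for a fixed dilator $p$ of $r$, and $|Fs| = |Fp|$ by
\eqref{e:value}, so $G$ is well defined. Taking $s = (1,f)$ shows that $G$
extends $F$, and thus preserves identities. Swapping the legs of $s$ shows that
$G$ preserves daggers. Now let $r = gf^\dagger$ and $r' = kh^\dagger$ be
composable, with $f,g,h,k$ coisometries, and choose $(p,q) \perp (g,h)$. Then
$qp^\dagger = h^\dagger g$, so $(fp,kq)$ is a dilation of $r'r$. As $F$ preserves
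independent squares,
\[
    G(r'r)
    = Fk\,Fq\,(Fp)^\dagger (Ff)^\dagger
    = Fk\,(Fh)^\dagger\,Fg\,(Ff)^\dagger
    = Gr'\,Gr.
\]

For (ii), Lemma~\ref{l:dilator} says that $G$ is dilatory exactly when $F$
preserves jointly monic spans. In that case $F$ also preserves independent
pullbacks, because these are dilators by Proposition~\ref{p:coisom}.

For (iii), let $f \colon X \to Y$ be a coisometry. By \eqref{e:ind}, after taking
the dagger of its second equation, $(\beta_X, Ff) \perp (F'f, \beta_Y)$ means
that
\[
    G'f\,\beta_X = \beta_Y\,Gf
    \qquad\text{and}\qquad
    \beta_X\,G(f^\dagger) = G'(f^\dagger)\,\beta_Y.
\]
This is naturality of $\beta$ at $f$ and at $f^\dagger$. Every morphism of $\D$
is a composite of morphisms of these two kinds, so (iii) follows.

Restriction lands in $\EpiReg$ by Proposition~\ref{p:coisom}, (ii) and (iii),
and it plainly preserves identities and all compositions.
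\end{proof}

\subsection{The dagger category of relations}
\label{s:rel}

Fix an epi-regular independence category $\C$.

\begin{proposition}\label{p:rel}
The objects and relations of $\C$ form a dagger category $\Rel(\C)$ in which
$1 = [1,1]$ and, for arbitrary spans $(f,g)$ and $(h,k)$,
\begin{equation}\label{e:compose}
    [f,g]^\dagger = [g,f],
    \qquad
    [h,k][f,g] = [fp,kq] \ \text{ whenever } (p,q) \perp (g,h).
\end{equation}
\end{proposition}

The definition in \cite[Prop.~4.1]{DHLPS25} is the case of \eqref{e:compose} in
which both spans are jointly monic and $(p,q)$ is an independent pullback. The
two dagger categories are therefore the same.

\begin{proof}
We use Lemma~\ref{l:relations}~(ii) and~(iii) freely. The dagger is well defined
because $[ge,fe] = [g,f]$, and it is an involution that fixes $[1,1]$.

Next, consider composition. A span $(p,q) \perp (g,h)$ exists by (E1). All such
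spans factor through one independent pullback, so all give the same relation
$[fp,kq]$. Suppose that $(f,g)$ is replaced by $(fe,ge)$. Choose
$(p',e') \perp (e,p)$. Pasting this with $(p,q) \perp (g,h)$ gives
$(p',qe') \perp (ge,h)$, so the new composite is
\[
    [fep', kqe'] = [fpe', kqe'] = [fp,kq].
\]
By (I4), the same argument applies to $(h,k)$. Hence composition is well defined
on relations. Axiom (I4) also shows that the dagger reverses composition.

Since $(1,g) \perp (g,1)$, we have
\begin{equation}\label{e:post}
    [1,k][f,g] = [f,kg].
\end{equation}
Putting $k = 1$ gives one identity law, and taking daggers gives the other.

For associativity, take composable relations $[a,b]$, $[c,d]$ and $[f,g]$. Use
(E1) three times to fill in the following diagram, choosing the top left square
last.
\[
\begin{tikzcd}[sep=large]
\cdot \ar[r, "y"] \ar[d, "x"'] \ar[dr, ind]
  & \cdot \ar[r, "q'"] \ar[d, "p'"] \ar[dr, ind]
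  & \cdot \ar[r, "g"] \ar[d, "f"]
  & \cdot \\
\cdot \ar[r, "q"] \ar[d, "p"'] \ar[dr, ind]
  & \cdot \ar[r, "d"'] \ar[d, "c"]
  & \cdot \\
\cdot \ar[r, "b"'] \ar[d, "a"']
  & \cdot \\
\cdot
\end{tikzcd}
\]
Pasting the top row gives $(x,q'y) \perp (dq,f)$, and pasting the left column
gives $(px,y) \perp (b,cp')$. Therefore
\begin{align*}
    [f,g]\bigl([c,d][a,b]\bigr)
    &= [f,g][ap,dq]
    = [apx, gq'y] \\
    &= [cp',gq'][a,b]
    = \bigl([f,g][c,d]\bigr)[a,b]. \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p:unit}
The dagger category $\Rel(\C)$ is dilatory, and $f \mapsto [1,f]$ defines an
isomorphism $\eta_\C \colon \C \to \Coisom(\Rel(\C))$ in $\EpiReg$.
\end{proposition}

\begin{proof}
Write $f_* = [1,f]$. By \eqref{e:post} and \eqref{e:compose},
\begin{equation}\label{e:star}
    g_* f_* = (gf)_*,
    \qquad
    g_* f_*^\dagger = [f,g],
    \qquad
    v_*^\dagger u_* = [p,q] \ \text{ whenever } (p,q) \perp (u,v).
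\end{equation}
In particular, $f_* f_*^\dagger = [f,f] = [1,1]$. So $\eta_\C$ is an
identity-on-objects functor into $\Coisom(\Rel(\C))$.

\emph{It is faithful.} If $f_* = g_*$, then $(1,f)$ factors through the jointly
monic span $(1,g)$ by Lemma~\ref{l:relations}~(i). The factor must be $1$, so
$f = g$.

\emph{It is full.} Let $r = [f,g]$ be a coisometry, with $(f,g)$ jointly monic,
and choose $(p,q) \perp (f,f)$. Then $[gp,gq] = rr^\dagger = [1,1]$, so $(gp,gq)$
factors through $(1,1)$, that is, $gp = gq$. Also $fp = fq$ by (I1), so $p = q$.
Hence
\[
    f_*^\dagger f_* = [p,p] = 1.
\]
Being an isometry, $f_*$ is monic, and so $f$ is monic by faithfulness. Now
$(f,f)$ is jointly monic and $[1,1] = [f,f]$, so Lemma~\ref{l:relations}~(i)
provides $d$ with $fd = 1$. Thus $r = [fd,gd] = (gd)_*$.

\emph{It preserves and reflects independence.} If $(f,g) \perp (u,v)$, then (I1)
and \eqref{e:star} give both equations of \eqref{e:ind} for the image square.
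Conversely, suppose that $g_* f_*^\dagger = v_*^\dagger u_*$, and let $p$ be an
independent pullback of $(u,v)$. Then $[f,g] = [p]$ by \eqref{e:star}. By
Lemma~\ref{l:precompose}, $p$ is jointly monic, so $(f,g)$ factors through $p$,
and so $(f,g) \perp (u,v)$.

Thus $\eta_\C$ is an isomorphism of independence categories. It and its inverse
therefore preserve independent pullbacks and jointly monic spans. Finally, by
\eqref{e:star}, $\eta_\C$ identifies the dilations of a relation $[m]$, where $m$
is jointly monic, with the spans $s$ such that $[s] = [m]$. Each of these equals
$me$ for exactly one $e$. Hence $\eta_\C(m)$ is a dilator of $[m]$.
\end{proof}

\subsection{The strict 2-equivalence}
\label{s:two}

What remains is the standard construction of an adjoint equivalence from a fully
faithful, essentially surjective enriched functor~\cite[Sec.~1.11]{Kel82}. We
spell it out in order to identify the resulting data.

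\begin{theorem}[{\cite[Thm.~4.12]{DHLPS25}}]\label{t:main}
The formulas
\[
    \Rel(F)[f,g] = [Ff,Fg]
    \qquad\text{and}\qquad
    \Rel(\alpha)_X = [1,\alpha_X]
\]
make $\Rel$ a 2-functor $\EpiReg \to \Dil$. There is a strict 2-adjoint
2-equivalence $\Rel \dashv \Coisom$ whose unit and counit are
\[
    \eta_\C(f) = [1,f]
    \qquad\text{and}\qquad
    \varepsilon_\D[f,g] = gf^\dagger.
\]
\end{theorem}

\begin{proof}
Write $U$ for $\Coisom$. By Proposition~\ref{p:local}, a 1-cell or 2-cell
between given objects of $\Dil$ may be defined by specifying its image under
$U$, and equations between such cells may be checked after applying $U$. For
each 1-cell or 2-cell $\xi$ from $\C$ to $\C'$ in $\EpiReg$, and each $\D$ in
$\Dil$, use Proposition~\ref{p:unit} to define $\Rel(\xi)$ and
$\varepsilon_\D \colon \Rel(U\D) \to \D$ by
\begin{equation}\label{e:transport}
    U\Rel(\xi) = \eta_{\C'} \circ \xi \circ \eta_\C^{-1}
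    \qquad\text{and}\qquad
    U\varepsilon_\D = \eta_{U\D}^{-1}.
\end{equation}

Conjugation preserves identities and both compositions, so $\Rel$ is a
2-functor. The first equation of \eqref{e:transport} says that $\eta$ is strictly
2-natural. Hence $U\varepsilon = (\eta U)^{-1}$ is a strictly 2-natural
isomorphism, and so $\varepsilon$ is one too. The second equation of
\eqref{e:transport} is one triangle identity, and the other holds because
\[
    U\bigl(\varepsilon_{\Rel(\C)} \circ \Rel(\eta_\C)\bigr)
    = \eta_{U\Rel(\C)}^{-1} \circ \eta_{U\Rel(\C)} \circ \eta_\C \circ \eta_\C^{-1}
    = 1.
\]

Finally, \eqref{e:transport} gives $\Rel(\alpha)_X = (\alpha_X)_*$,
$\Rel(F)(f_*) = (Ff)_*$ and $\varepsilon_\D(f_*) = f$. The stated formulas
follow, since $\Rel(F)$ and $\varepsilon_\D$ are dagger functors and
$[f,g] = g_* f_*^\dagger$.
\end{proof}

\begin{remark*}
Leaving out Proposition~\ref{p:local}~(ii), the same proof gives a strict
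2-equivalence between the larger 2-categories that have the same objects but
allow all independence functors and all dagger functors as 1-cells.
\end{remark*}

\end{document}
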